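# On the suppression of chaos in a quartic mean-field Hamiltonian model: a proof of the $N^{-1/3}$ upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos in mean-field Hamiltonian systems is expected to fade as the number $N$ of degrees of freedom grows, but the evidence for its rate comes from simulations and stochastic approximations. We study the quartic model for which Sales, Leonel and Antonopoulos recently measured a largest Lyapunov exponent $\lambda_1\propto N^{-0.31}$. We first analyze the Vlasov equation linearized at thermal equilibrium and show that it has exactly one undamped collective mode at every energy. We then prove, for the deterministic finite-$N$ dynamics and every specific energy, that $\lambda_1\le N^{-1/3}(\log N)^j$ outside a set of superpolynomially small microcanonical measure, with $j$ an absolute constant. We also prove that all particles follow their integrable Vlasov orbits up to time $N^{1/3}$ and conserve their effective energies up to time $N^{2/3}$, in both cases up to logarithms. No ergodicity or weak-coupling assumption is made.

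## I. Introduction

When every particle interacts weakly with all the others, it feels a collective field whose fluctuations are of order $N^{-1/2}$. If the motion in the average field is integrable, chaos can only come from these fluctuations. Treating them as a random forcing [1] predicts $\lambda_1\propto N^{-1/3}$ in several models [2–4]. This is not a proof, because the forcing is produced by the particles and reacts to them. Nor is the conclusion automatic: Ginelli *et al.* [5] argue that $\lambda_1$ stays positive in the ordered phase of the Hamiltonian mean-field model.

The classical justification of the Vlasov limit [6,7] covers times of order $\log N$. Near stable states, Caglioti and Rousset [8] showed that the particle distribution persists for times $N^{1/8}$. Duerinckx and Saint-Raymond [9] derived finite-$N$ corrections near homogeneous equilibrium on a small power-law time scale. These works do not bound $\lambda_1$. The general bounds of Das [10] do, but they do not vanish as $N\to\infty$.

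Recently, Sales, Leonel and Antonopoulos [11] simulated the quartic model of Ref. [12]. They observed that the single-particle energies become conserved as $N$ grows, and they fitted $\lambda_1\propto N^{-0.31}$ for $N\le2^{20}$. Their conclusion that $\lambda_1\to0$ rests on these data and on the noise picture.

In this work we prove that $\lambda_1\to0$ in the microcanonical ensemble, at least as fast as $N^{-1/3}$ up to logarithms. We know of no earlier proof, at any rate, for this model. We show that the flow stays bounded for a time of almost $N^{1/3}$ on a small *complex* neighborhood of a typical initial condition. Cauchy's estimate then bounds the tangent dynamics, and invariance of the measure extends the bound to infinite times. The linear theory uses the Volterra equation in angle–action variables, as in Refs. [13,14]. It must accommodate an undamped mode below the band of orbital frequencies, a phenomenon known for self-gravitating systems [15,16].

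Section II presents the model and its linearized Vlasov dynamics. Section III states and proves the finite-$N$ results. Section IV gives our conclusions and the limits of what is proved.

## II. The quartic mean-field model and its equilibrium state

### A. The model

The Hamiltonian is

$$
H=\sum_{n=1}^N\left(\frac{p_n^2}{2}+\frac{x_n^2}{2}+\frac{x_n^4}{4}\right)+\frac1{8(N-1)}\sum_{n,n'=1}^N(x_n-x_{n'})^4 .
$$

We write $z_n=(x_n,p_n)$ and $\mathbf z=(z_1,\dots,z_N)$, and we denote the flow by $\Phi_t$. Fix a specific energy $\varepsilon>0$. Let $\mathbb P$ be the microcanonical probability measure on $H=N\varepsilon$, and let

$$
\lambda_1(\mathbf z)=\limsup_{t\to\infty}\frac1t\log\|D\Phi_t(\mathbf z)\| .
$$

Throughout, $L=\log N$, and the positive constants $C,c$ depend only on $\varepsilon$. We write $A\preceq B$, or $A=O_*(B)$, if $|A|\le L^jB$ for some absolute $j$ and all $N\ge N_0(\varepsilon)$, uniformly in all other variables.

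### B. The Vlasov equilibrium

For $\beta>0$, define the probability density $f\propto e^{-\beta h}$ on $\mathbb R^2$ by

$$
h=\frac{p^2}2+\frac{\omega_0^2x^2}{2}+\frac{x^4}{2},\qquad \omega_0^2=1+3\mu,\qquad \mu=\int x^2f .
$$

The last integral decreases with $\mu$, so there is a unique solution $\mu(\beta)$, and it is continuous in $\beta$. The virial identity $\omega_0^2\mu+2\int x^4f=1/\beta$ gives

$$
\int fh-\tfrac34\mu^2=\frac3{4\beta}+\frac\mu4\in\left[\frac3{4\beta},\frac1\beta\right].
$$

We can therefore fix $\beta$ so that this quantity equals $\varepsilon$.

Put $\mathbf a=(x,x^2,x^3,x^4)$ and $M_i=N^{-1}\sum_nx_n^i$, and define

$$
\mathbf m=\frac1N\sum_n\mathbf a(z_n)-\int f\mathbf a,\qquad Q\mathbf m=\left(-m_3,\tfrac32m_2,-m_1,0\right).
$$

Expanding the interaction gives

$$
H=\sum_nh(z_n)-\tfrac34N\mu^2+\mathcal R,\qquad
\mathcal R=\frac N2\,\mathbf m\cdot Q\mathbf m+\frac N{N-1}\left(\frac{M_4}4-M_1M_3+\frac34M_2^2\right). \tag{1}
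$$

Each particle therefore moves exactly under the Hamiltonian $h+\varphi(t)\cdot\mathbf a$, with the common field

$$
\varphi=Q\mathbf m+\frac{Q\mathbf m+\mathbf c}{N-1},\qquad \mathbf c=\left(0,\tfrac32\mu,0,\tfrac14\right). \tag{2}
$$

### C. The single-particle orbits

Let $Z^0_t$ be the flow of $h$. Substituting $x=r\cos\phi$ shows that the orbit of amplitude $r$ has frequency $\Omega$ given by

$$
\frac1{\Omega}=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{\sqrt{\omega_0^2+r^2(1+\cos^2\phi)}} .
$$

Thus $\Omega$ is analytic in $r^2$, and hence in $h$. Moreover,

$$
\Omega(0)=\omega_0,\qquad \Omega\asymp1+r,\qquad \frac{d\Omega}{dr}\asymp\frac r{1+r}. \tag{3}
$$

We regard $r$ and $\Omega$ as functions of $y=(x,p)$. The maps $R_\vartheta y=Z^0_{\vartheta/\Omega(y)}y$ are the flow of the action variable. They are symplectic, $2\pi$-periodic in $\vartheta$, and analytic everywhere, including at $y=0$. In the coordinates $y=R_\vartheta(r,0)$, the area element is $dy=\Omega^{-1}dh\,d\vartheta$.

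For a function $F$ we write

$$
F(R_\vartheta y)=\sum_{k\in\mathbb Z}F_k(y)e^{ik\vartheta}.
$$

The mean $\mathbf a_0(r,0)$ is even and analytic in $r$, so it is analytic in $h$. Set

$$
\mathbf g=\Omega\,\frac{d\mathbf a_0}{dh},\qquad \mathbf e=\{\mathbf a,f\}=-\beta f\{\mathbf a,h\},
$$

and note that $\mathbf e_0=0$.

The scaling $(x,p,t)\mapsto(x/s,p/s^2,st)$, with $s=\max(1,r)$, replaces $\omega_0$ by $\omega_0/s$. It reduces all orbits to a compact family on which these functions are jointly analytic. Hence there is $\sigma=\sigma(\varepsilon)>0$ such that, for every real $y^*$ of amplitude $r$, the functions $R_\vartheta y$, $\Omega(y)$ and $\mathbf g(y)$ are holomorphic and bounded by $C(1+r)^2$ on

$$
|\mathrm{Im}\,\vartheta|<4\sigma,\qquad |y-y^*|<2\sigma .
$$

There we also have $|f(y)|\le Ce^{-cr^4}$. By Cauchy's estimate, on $|y-y^*|\le\sigma$ the coefficients $\mathbf a_k,\mathbf e_k$ and their derivatives of any fixed order are bounded by $e^{-3\sigma|k|}$ times a polynomial in $r$. Finally, $\mathbf a_k(0)=0$ for $k\ne0$.

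### D. The linear response and an undamped mode

To first order, a field $\varphi$ changes the moments of $f$ by

$$
(K*\varphi)(t)=\int_0^tK(t-s)\varphi(s)\,ds,\qquad K(t)=\int\mathbf a(Z_t^0y)\otimes\mathbf e(y)\,dy .
$$

Lemma 3 below derives this with an error bound. The linearized Vlasov dynamics is thus the Volterra equation

$$
\varphi=QK*\varphi+S, \tag{4}
$$

where $S$ is a source term.

**Proposition 1.** *For every $\varepsilon>0$ there are a frequency $\omega_*$ with $1+\mu<\omega_*^2<1+3\mu$, a matrix $B\neq0$ and a kernel $\Gamma\in L^1(0,\infty)$ such that the solution of Eq. (4) is*

$$
\varphi=S+\Gamma*S+B\,\sin(\omega_*\,\cdot)*S. \tag{5}
$$

*Proof.* Evaluate $\mathbf a_k$ at $(r,0)$, where it is real and even in $k$. Integration over the angle gives

$$
K(t)=-4\pi\beta\sum_{k\ge1}\int_0^\infty f\,k\,\mathbf a_k\otimes\mathbf a_k\,\sin(k\Omega t)\,dh .
$$

The matrix $\mathbf a_k\otimes\mathbf a_k$ is even in $r$, so it is smooth in $h$ up to $h=0$, where it vanishes. By Eq. (3), $d\Omega/dh\asymp(1+r)^{-3}$. Two integrations by parts in $\Omega$ therefore give $|K(t)|\le C(1+t)^{-2}$.

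Consequently the function

$$
\chi(\zeta)=-\int_0^\infty K(t)e^{i\zeta t}dt=\int\frac{d\nu(\omega)}{\omega^2-\zeta^2}
$$

extends continuously to $\mathrm{Im}\,\zeta\ge0$ and vanishes at infinity. Here $\nu$ is the sum over $k\geq1$ of the images, under $\omega=k\Omega$, of the measures $4\pi\beta fk^2\Omega\,\mathbf a_k\otimes\mathbf a_k\,dh$. By Parseval's identity, $\nu_{1i}$ has total mass $\beta\int f\{x,h\}\{x^i,h\}$. This mass is $1$ for $i=1$ and $3\mu$ for $i=3$.

By parity, $(x^i)_k=0$ unless $i+k$ is even, so

$$
\det(I+Q\chi)=\left(1+\tfrac32\chi_{22}\right)\left[(1-\chi_{13})^2-\chi_{11}\chi_{33}\right].
$$

The equation of motion $\ddot x=-\omega_0^2x-2x^3$ gives $(x^3)_k=b(k\Omega)\,(x)_k$, where $b(\omega)=(\omega^2-\omega_0^2)/2$. Thus $d\nu_{13}=b\,d\nu_{11}$ and $d\nu_{33}=b^2d\nu_{11}$, which yields

$$
\chi_{13}=b(\zeta)\chi_{11}+\tfrac12,\qquad \chi_{33}=b(\zeta)\chi_{13}+\tfrac32\mu .
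$$

Substituting, we find $\det(I+Q\chi)=\Delta_1\Delta_2/4$, with

$$
\Delta_1=1-3(\zeta^2-1-\mu)\chi_{11}=4-3\int\frac{\omega^2-1-\mu}{\omega^2-\zeta^2}\,d\nu_{11},\qquad
\Delta_2=1+\frac32\int\frac{d\nu_{22}}{\omega^2-\zeta^2}.
$$

The measures $\nu_{11}$ and $\nu_{22}$ are positive and live on $[\omega_0,\infty)$ and $[2\omega_0,\infty)$, respectively. Their lowest harmonics have continuous positive densities inside these half-lines. Indeed, $(x)_1>0$ because $x$ has the sign of $\cos\vartheta$, and $(x^2)_2>0$ because $x^2$ decreases on $[0,\pi/2]$. Hence each $\Delta_i$ has a nonzero imaginary part when $\zeta^2$ is nonreal, or when $|\zeta|$ lies inside the corresponding half-line.

For the remaining values of $\zeta^2$, we have $\Delta_2\ge1$, while $\Delta_1$ is strictly decreasing in $\zeta^2$ and equals $1$ at $\zeta^2=1+\mu$. At the band edge, Jensen's inequality for the probability measure $\nu_{11}$ gives

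$$
\Delta_1(\omega_0)=1-3\mu\int\frac{d\nu_{11}}{b}<1-\frac{3\mu}{\int b\,d\nu_{11}}=0 .
$$

The determinant therefore has exactly two zeros $\pm\omega_*$ in $\mathrm{Im}\,\zeta\ge0$. Both are simple and lie in the stated range.

Near these zeros $\chi$ is holomorphic in $\zeta^2$. So there is $B\neq0$ for which

$$
F=(I+Q\chi)^{-1}-I-\frac{B\omega_*}{\omega_*^2-\zeta^2}
$$

has no poles. Then $|F|\le C|\chi|+C(1+|\zeta|)^{-2}$, and the same holds for $F'$ with $\chi'$ in place of $\chi$. Since $K$ and $tK$ are in $L^2$, both $F$ and $F'$ belong to the Hardy space $H^2$. By the Paley–Wiener theorem, $F$ is the transform of a kernel $\Gamma$ on $(0,\infty)$ with $(1+t)\Gamma\in L^2$. Hence $\Gamma\in L^1$. ∎

Linearized moments therefore need not become stationary. However, $\omega_*<\omega_0$, so the mode resonates with no harmonic of any orbit. The next section relies on this separation.

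## III. The dynamics for finite $N$

Our main result is the following.

**Theorem.** *There is an absolute constant $j$ such that, for every $\varepsilon>0$ and all $N\ge N_0(\varepsilon)$, the following statements hold.*

*(a) Outside an invariant set of $\mathbb P$-measure at most $e^{-(\log N)^2}$,*

$$
\lambda_1\le N^{-1/3}(\log N)^j .
$$

*The same bound holds for $\int\lambda_1\,d\mathbb P$. The Kolmogorov–Sinai entropy is at most $N^{2/3}(\log N)^j$.*

*(b) Let $1\le T\le N^{1/3}(\log N)^{-j}$. With probability at least $1-e^{-(\log N)^2}$, for all $n$ and all $0\le t\le T$,*

$$
|z_n(t)-Z^0_tz_n(0)|\le(\log N)^j\sqrt{T^3/N},\qquad
|h(z_n(t))-h(z_n(0))|\le(\log N)^j\sqrt{T/N}.
$$

*(c) With probability at least $1-e^{-(\log N)^2}$, for all $n$ and all $0\le t\le N$,*

$$
|h(z_n(t))-h(z_n(0))|\le(\log N)^j\left(N^{-1/3}+tN^{-2/3}\right).
$$

For the proof, fix $T\in[1,N^{1/3}]$ and set

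$$
\delta=\sqrt{T^3/N},\qquad \mathcal D=\{y\in\mathbb R^2:r\le L\}.
$$

By Eq. (3), $r\,dr\preceq d\Omega$ and $dy\preceq d\Omega\,d\vartheta$ on $\mathcal D$. Hence, for all integers $k\ne0$ and all real $\omega$,

$$
\int_0^L\frac{r\,dr}{|k\Omega-\omega|+1/T}+\int_{\mathcal D}\frac{dy}{|k\Omega-\omega|+1/T}\preceq1 . \tag{6}
$$

### A. The size of a fluctuating field

Let $\psi:[0,\tau]\to\mathbb C^4$ be continuous, with $\tau\le T$. Put $\hat\psi_t(\omega)=\int_0^t\psi(s)e^{-i\omega s}ds$. We use one weight for sources and another for fields:

$$
d_{\rm s}(\omega)=\min(1,|\omega|),\qquad d_{\rm f}(\omega)=\min(1,|\omega|,|\omega-\omega_*|,|\omega+\omega_*|).
$$

For $\bullet\in\{\mathrm s,\mathrm f\}$, define

$$
\|\psi\|_\bullet=T\sup_{t\le\tau}|\psi(t)|+T\sup_{t\le\tau,\ \omega\in\mathbb R}d_\bullet(\omega)|\hat\psi_t(\omega)| .
$$

These norms are continuous in $\tau$, and they satisfy

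$$
\|\psi\|_{\rm f}\le\|\psi\|_{\rm s}\le2T^2\sup|\psi|,\qquad
|\hat\psi_t(\omega)|\le\frac{\|\psi\|_{\rm f}}{1+Td_{\rm f}(\omega)} . \tag{7}
$$

Proposition 1 gives the nonresonance condition

$$
d_{\rm f}(k\Omega)\ge\gamma:=\min(1,\omega_0-\omega_*)>0\qquad(k\ne0). \tag{8}
$$

**Lemma 1.** *The solution of Eq. (4) satisfies $\|\varphi\|_{\rm f}\le C\|S\|_{\rm s}$.*

*Proof.* We have $\widehat{(\Gamma*S)}_t(\omega)=\int_0^t\Gamma(s)e^{-i\omega s}\hat S_{t-s}(\omega)\,ds$, so $\|\Gamma*S\|_{\rm s}\le\|\Gamma\|_{L^1}\|S\|_{\rm s}$.

The last term of Eq. (5) is a combination of $v(t)=e^{i\omega_*t}\hat S_t(\omega_*)$ and its analogue for $-\omega_*$. Since $\omega_*>1$, we have $T|v|\le\|S\|_{\rm s}$. Integration by parts gives

$$
\hat v_t(\omega)=\frac{e^{i(\omega_*-\omega)t}\hat S_t(\omega_*)-\hat S_t(\omega)}{i(\omega_*-\omega)} .
$$

The claim follows because $d_{\rm f}(\omega)\le2|\omega-\omega_*|\,d_{\rm s}(\omega)$. ∎

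### B. Orbits in a prescribed field

Let $Z_t$ be the flow of $h+\varphi(t)\cdot\mathbf a$ for a prescribed, possibly complex, field $\varphi$.

**Lemma 2.** *There is $\rho=L^{-j_0}$, with $j_0$ absolute, for which the following holds. Suppose that*

$$
\|\varphi\|_{\rm f}\le\rho,\qquad y^*\in\mathcal D,\qquad |y_0-y^*|\le\rho/T,\qquad |\mathrm{Im}\,\vartheta|\le\rho .
$$

*Then the orbit starting at $R_\vartheta y_0$ exists on $[0,\tau]$ and equals $R_{\Theta_t}y_t$, where $\Theta_t=\mathrm{Re}\,\vartheta+\Omega^*t+u_t$ and $\Omega^*=\Omega(y^*)$. Moreover, $|u_t|\le\sigma$, $|\dot u_t|\le1/T$, and*

$$
|y_t-y_0|+|\dot y_t|\preceq\frac{\|\varphi\|_{\rm f}}T,\qquad |\dot u_t|\preceq|y_0-y^*|+\frac{\|\varphi\|_{\rm f}}T . \tag{9}
$$

*Proof.* Let $X_F$ denote the Hamiltonian vector field of $F$. Since $R_\vartheta$ is symplectic and $X_{\mathbf a_0}=\mathbf gX_h/\Omega$, the curve $R_{\Theta_t}y_t$ is an orbit provided that

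$$
\dot\Theta_t=\Omega(y_t)+\varphi\cdot\mathbf g(y_t),\qquad
\dot y_t=\sum_{k\ne0}\varphi\cdot X_{\mathbf a_k}(y_t)\,e^{ik\Theta_t},\qquad\Theta_0=\vartheta . \tag{10}
$$

This remains true for complex data by analytic continuation.

Consider the largest interval on which $|y_t-y^*|\le\sigma$, $|u_t|\le\sigma$ and $|\dot u_t|\le1/T$. There Eq. (10) gives $|\dot y_t|\preceq\|\varphi\|_{\rm f}/T$. Suppose that $|G|+|\nabla G|\le1$ within distance $\sigma$ of $y^*$. Then $G(y_t)e^{iku_t}$ has supremum and total variation $\preceq(1+|k|)e^{\sigma|k|}$. One integration by parts, together with Eq. (7), gives

$$
\int_0^t\varphi(s)G(y_s)e^{ik\Theta_s-i\omega s}ds\preceq\frac{(1+|k|)e^{\sigma|k|}\,\|\varphi\|_{\rm f}}{1+Td_{\rm f}(\omega-k\Omega^*)}, \tag{11}
$$

$$
\int_0^te^{ik\Theta_s-i\omega s}ds\preceq\frac{(1+|k|)e^{\sigma|k|}}{|k\Omega^*-\omega|+1/T}. \tag{12}
$$

Apply Eq. (11) with $\omega=0$ to each term of $\dot y_t$, and use Eq. (8). This proves the first bound in Eq. (9). The second then follows from the equation for $\dot\Theta_t$.

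Thus $T|y_t-y^*|$, $|u_t|$ and $T|\dot u_t|$ are all $\preceq\rho$, with a power of $L$ that does not depend on $j_0$. For large $j_0$ this strictly improves the three assumed inequalities. The interval is therefore all of $[0,\tau]$. ∎

From now on $\rho$ is fixed, so $1/\rho\preceq1$. Equations (11) and (12) hold on $[0,\tau]$, and

$$
\mathbf a(Z_tR_\vartheta y_0)=\sum_k\mathbf a_k(y^*)e^{ik\Theta_t}+O_*(1/T). \tag{13}
$$

The orbit depends holomorphically on its initial point, and on $\xi$ when $\varphi$ is replaced by $\xi\varphi$. In particular, Cauchy's estimate gives $|DZ_t|\preceq T$ within distance $\rho/(2T)$ of $\mathcal D$.

### C. The collective response

**Lemma 3.** *If $\|\varphi\|_{\rm f}\le\rho/2$, then*

$$
\int_{\mathcal D}f(y)\,\mathbf a(Z_ty)\,dy-\int f\mathbf a=K*\varphi+\mathcal N,\qquad \|\mathcal N\|_{\rm s}\preceq\|\varphi\|_{\rm f}^2+N^{-1}.
$$

*Proof.* Until the last step, we assume only that $\|\varphi\|_{\rm f}\le\rho$.

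*Step 1: using area preservation.* Put $F=f\mathbf a$ and $h_t=h+\varphi(t)\cdot\mathbf a$. Since $Z_t$ is symplectic, Stokes' theorem gives

$$
\frac d{dt}\int_{\mathcal D}F\circ Z_t\,dy=\int_{\mathcal D}\{F\circ Z_t,h_t\circ Z_t\}\,dy=\oint_{\partial\mathcal D}F\circ Z_t\;d(h_t\circ Z_t).
$$

On the boundary, $|f\circ Z_t|=|f(y_t)|\le e^{-cL^4}$. Up to an error $O(N^{-10})$, the left side in the lemma therefore equals

$$
\mathcal P[\varphi](t)=\int_{\mathcal D}w_t\,\mathbf a(Z_ty)\,dy,\qquad w_t=f(y)-f(Z_ty).
$$

Here $w_0=0$ and $\dot w_t=\varphi\cdot\mathbf e(Z_ty)$. Equation (9) gives $w_t\preceq1/T$, so $\mathcal P\preceq1/T$.

The part of $\mathcal P$ that is linear in $\varphi$ is $K_{\mathcal D}*\varphi$, where $K_{\mathcal D}$ is defined like $K$ but with the integral restricted to $\mathcal D$. The two kernels differ by $O(N^{-10})$.

*Step 2: the Fourier integrals.* Use Lemma 2 with $y_0=y^*=y$ and $\vartheta=0$. By Eq. (13),

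$$
\hat{\mathcal P}_t(\omega)=\sum_k\int_{\mathcal D}\mathbf a_kJ_k\,dy+O_*(1/T),\qquad J_k=\int_0^tw_s\,e^{ik\Theta_s-i\omega s}ds .
$$

Put $\eta_k=i(k\Omega-\omega)-1/T$. The exponential in $J_k$ has logarithmic derivative $\eta_k+1/T+ik\dot u_s$. Integrating by parts and using $\mathbf e_0=0$, we get

$$
\eta_kJ_k=-\sum_{l\ne0}I_{kl}+O_*\!\left(\frac{(1+|k|)e^{\sigma|k|}}T\right),\qquad
I_{kl}=\int_0^t\varphi\cdot\mathbf e_l(y_s)\,e^{i(k+l)\Theta_s-i\omega s}ds .
$$

All sums below converge because $\mathbf a_k\preceq e^{-3\sigma|k|}$ and $\mathbf e_l\preceq e^{-3\sigma|l|}$. There are three cases.

- **$k=0$.** We have $|\eta_0|\ge d_{\rm s}(\omega)$. Equations (11) and (6) give $\int_{\mathcal D}|I_{0l}|\,dy\preceq e^{-\sigma|l|}/T$. The contribution to $\hat{\mathcal P}_t$ is $O_*(1/(Td_{\rm s}(\omega)))$.

- **$k\ne0$ and $l\ne-k$.** Put $A_1=|k\Omega-\omega|$ and $A_2=d_{\rm f}(\omega-(k+l)\Omega)$. The function $d_{\rm f}$ is even and 1-Lipschitz, so $A_1+A_2\ge d_{\rm f}(l\Omega)\ge\gamma$. Hence
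$$
\frac1{(A_1+1/T)(1+TA_2)}\le\frac1{\gamma T}\left(\frac1{A_1+1/T}+\frac1{A_2+1/T}\right).
$$
By Eqs. (11) and (6), the contribution is $O_*(1/T)$.

- **$k\ne0$ and $l=-k$.** The phase $\Theta_s$ cancels. Since $\int|\varphi|\,ds\le1$ and $|y_s-y|\preceq1/T$,
$$
I_{k,-k}=\hat\varphi_t(\omega)\cdot\mathbf e_{-k}(y)+O_*\!\left(e^{-3\sigma|k|}/T\right).
$$

For $k\ne0$, the remainder terms contribute $O_*(1/T)$ by Eq. (6). Altogether, for $\omega\neq0$,

$$
\hat{\mathcal P}_t(\omega)=\Xi(\omega)\hat\varphi_t(\omega)+O_*\!\left(\frac1{Td_{\rm s}(\omega)}\right), \tag{14}
$$

where the matrix $\Xi(\omega)$ does not depend on $\varphi$.

*Step 3: the remainder is quadratic.* Let $0<\|\varphi\|_{\rm f}\le\rho/2$, and fix $t$ and $\omega\neq0$. The function

$$
q(\xi)=\widehat{\mathcal P[\xi\varphi]}_t(\omega)-\xi\,\Xi(\omega)\hat\varphi_t(\omega)
$$

is holomorphic for $|\xi|<\rho/\|\varphi\|_{\rm f}$ and vanishes at $0$. Equation (14) bounds it on this disc. Cauchy's bounds on its Taylor coefficients give

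$$
|q(1)-q'(0)|\preceq\frac{\|\varphi\|_{\rm f}^2}{Td_{\rm s}(\omega)} .
$$

The left side is the modulus of the Fourier integral of $\mathcal P[\varphi]-K_{\mathcal D}*\varphi$. The same argument, applied to $\xi\mapsto\mathcal P[\xi\varphi](t)$, gives the pointwise bound $\|\varphi\|_{\rm f}^2/T$. By Eq. (7), the errors $O(N^{-10})$ have norm at most $N^{-1}$. ∎

### D. The discreteness noise

Divide $[0,L)$ into $\lceil TL\rceil$ equal cells $[r_i,r_{i+1})$. We call a real configuration *regular* if all its amplitudes are less than $L$ and

$$
\left|\frac{\#\{n:z_n\in A\}}N-\int_Af\right|\le\frac{L^2}{\sqrt{NT}} \tag{15}
$$

for every rectangle $A=[r_i,r')\times[0,\vartheta')$ in the coordinates $(r,\vartheta)$, with $r'\le r_{i+1}$ and $\vartheta'\le2\pi$. Let $\mathcal G$ be the set of regular configurations.

**Lemma 4.** *Let $\mathbf z^*\in\mathcal G$, and let $\mathbf z\in\mathbb C^{2N}$ satisfy $\max_n|z_n-z_n^*|\le N^{-3}$. For every field with $\|\varphi\|_{\rm f}\le\rho$, the function*

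$$
\mathcal F(t)=\frac1N\sum_n\mathbf a(Z_tz_n)-\int_{\mathcal D}f(y)\,\mathbf a(Z_ty)\,dy
$$

*satisfies $\|\mathcal F\|_{\rm s}\preceq\delta$.*

*Proof.* Replacing $\mathbf z$ by $\mathbf z^*$ changes $\mathcal F$ by $O_*(TN^{-3})$, which is negligible by Eq. (7). Fix $t$ and $\omega$. Let $G(r,\vartheta)$ be either of the functions

$$
\mathbf a(Z_tR_\vartheta(r,0)),\qquad d_{\rm s}(\omega)\int_0^t\mathbf a(Z_sR_\vartheta(r,0))\,e^{-i\omega s}ds .
$$

For $k\ne0$ we have $\mathbf a_k(r,0)\preceq re^{-3\sigma|k|}$, because $\mathbf a_k(0)=0$. Equations (12) and (13) then show that

$$
G\preceq\Lambda(r^*):=1+r^*\sum_{k\ne0}\frac{e^{-\sigma|k|}}{|k\Omega(r^*)-\omega|+1/T}
$$

on the complex domain $|r-r^*|\le\rho/T$, $|\mathrm{Im}\,\vartheta|\le\rho$, for every $r^*\in[0,L]$. The factor $d_{\rm s}(\omega)$ is what controls the term $k=0$. At real points, Cauchy's estimate gives

$$
|G|+|\partial_\vartheta G|+T^{-1}|\partial_rG|+T^{-1}|\partial_r\partial_\vartheta G|\preceq\Lambda(r).
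$$

On each cell, integrate by parts in $r$ and in $\vartheta$ against the discrepancy in Eq. (15). This is the Koksma–Hlawka inequality. It shows that the empirical average of $G$ and its $f$-average over $\mathcal D$ differ by

$$
O_*\!\left(\frac1{\sqrt{NT}}\sum_i\ \sup_{[r_i,r_{i+1}]}\Lambda\right).
$$

Across one cell, $r$ changes by at most $1/T$, and the $k$th denominator changes by a factor of at most $1+C|k|$. Comparison with the integral in Eq. (6) shows that the sum is $\preceq T$. The difference is thus $O_*(\sqrt{T/N})$. Multiplying by $T$ proves the lemma. ∎

The estimate is uniform in $\varphi$. We may therefore apply it to the field generated by the particles themselves, with no independence assumption.

### E. The self-consistent motion

**Proposition 2.** *There is an absolute $j_1$ such that the following holds for $T\le T_N:=N^{1/3}L^{-j_1}$. For every $\mathbf z$ as in Lemma 4, the solution of the $N$-particle equations exists on $[0,T]$, and $\|\varphi\|_{\rm f}\preceq\delta$. If $\mathbf z$ is real and within Euclidean distance $N^{-4}$ of $\mathcal G$, then for $0\le t\le T$ and all $n$,*

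$$
\|D\Phi_t(\mathbf z)\|\le N^4,\qquad |z_n(t)-Z_t^0z_n|\preceq\delta,\qquad |h(z_n(t))-h(z_n)|\preceq\delta/T. \tag{16}
$$

*Proof.* Take the local solution, and define $\varphi$ by Eq. (2). Suppose that $\|\varphi\|_{\rm f}\le\rho/2$ on $[0,\tau]$. Then $z_n(t)=Z_tz_n\preceq1$ by Lemma 2, and

$$
\mathbf m=K*\varphi+\mathcal N+\mathcal F .
$$

Hence $\varphi$ solves Eq. (4) with

$$
S=Q(\mathcal N+\mathcal F)+\frac{Q\mathbf m+\mathbf c}{N-1}.
$$

The last term has source norm $\preceq T^2/N\le\delta$. Lemmas 1, 3 and 4 give

$$
\|\varphi\|_{\rm f}\le L^{j_2}\left(\|\varphi\|_{\rm f}^2+\delta\right), \tag{17}
$$

where $j_2$ is absolute and independent of $j_1$. At $\tau=0$, Lemma 4 with zero field gives $\|\varphi\|_{\rm f}=T|\varphi(0)|\le L^{j_2}\delta$, after enlarging $j_2$ if necessary.

Choose $j_1$ so that $\delta\le L^{-3j_1/2}\le\rho L^{-2j_2}/8$. If $\|\varphi\|_{\rm f}$ reached $2L^{j_2}\delta$ at some first time, Eq. (17) would bound it there by $\frac32L^{j_2}\delta$, a contradiction. The solution thus stays bounded and continues up to time $T$.

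The vector field is polynomial, so $\Phi_t$ is holomorphic. For $\mathbf z$ as in the second statement, $\Phi_t$ is bounded by $O_*(\sqrt N)$ on the complex ball of radius $N^{-3}/2$ about $\mathbf z$. Cauchy's estimate gives the first bound in Eq. (16). The other two follow from Eq. (9), using $h(R_\Theta y)=h(y)$ and $Z_t^0y=R_{\Omega(y)t}\,y$. ∎

### F. The microcanonical statistics

It remains to show that almost all of the energy surface lies close to $\mathcal G$. Let $\mathcal B=\{\mathbf z:\operatorname{dist}(\mathbf z,\mathcal G)>N^{-4}\}$.

**Lemma 5.** *Uniformly in $T\in[1,N^{1/3}]$, we have $\mathbb P(\mathcal B)\le e^{-cL^3}$.*

*Proof.* We pass from the product measure $\mathbb F=f^{\otimes N}$ to the canonical measure $\mathbb G\propto e^{-\beta H}$, and then to $\mathbb P$.

*Step 1: the product measure.* Some amplitude exceeds $L$ with probability at most $e^{-cL^4}$. Each rectangle in Eq. (15) has $f$-mass at most $C/T$. By Bernstein's inequality, its discrepancy exceeds half the allowed value with probability at most $2e^{-cL^4}$.

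Take a union bound over an $N\times N$ grid in each cell. Any other rectangle lies between two grid rectangles whose masses differ by at most $C/N$. Hence $\mathbb F(\mathcal G^c)\le e^{-cL^4}$.

*Step 2: the canonical measure.* The Hessian of $H$ is at least the identity. Two standard consequences [17] are the logarithmic Sobolev inequality

$$
\mathrm{Ent}(\mathbb F|\mathbb G)\le\frac1{2\beta}\,\mathbb E_{\mathbb F}\left|\nabla\log\frac{d\mathbb F}{d\mathbb G}\right|^2
$$

and Gaussian concentration. The latter says that if $\mathbb G(A)\ge c$, then $\mathbb G(\operatorname{dist}(\cdot,A)>s)\le Ce^{-cs^2}$.

By Eq. (1), $d\mathbb G/d\mathbb F=e^{-\beta\mathcal R}/\mathcal Z$, with $|\mathcal R|\le C(1+N|\mathbf m|^2)$ and $\partial_{x_n}\mathcal R=\varphi\cdot\mathbf a'(x_n)$. Moment bounds for independent variables give $\mathbb E_{\mathbb F}|\mathcal R|+\mathbb E_{\mathbb F}|\nabla\mathcal R|^2\le C$. Therefore

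$$
0\le\mathrm{Ent}(\mathbb F|\mathbb G)=\log\mathcal Z+\beta\,\mathbb E_{\mathbb F}\mathcal R\le C,
$$

so $c\le\mathcal Z\le C$.

Let $\mathcal K$ be the kinetic energy. Let $A$ be the set on which

$$
|\mathbf m|\le C_1N^{-1/2},\qquad M_6\le C_1,\qquad |H-N\varepsilon|+|\mathcal K-N/(2\beta)|\le C_1\sqrt N .
$$

By the choice of $\beta$ and Chebyshev's inequality, $\mathbb F(A)\ge1/2$ for a large constant $C_1$. Since $\mathcal R$ is bounded on $A$, we get $\mathbb G(A)\ge c$.

Within distance $s=L^{3/2}$ of $A$, the Cauchy–Schwarz inequality gives $|\mathbf m|\le C(sN^{-1/2}+s^4/N)$. Hence $|\mathcal R|\le CL^3$ there, and

$$
\mathbb G(\mathcal G^c)\le Ce^{-cL^3}+Ce^{CL^3}\,\mathbb F(\mathcal G^c)\le e^{-c'L^3}.
$$

*Step 3: the energy surface.* Under $\mathbb G$, the positions, the direction of the momentum vector and $\mathcal K$ are independent. The density of $\mathcal K$ is $g_N(k)\propto k^{N/2-1}e^{-\beta k}$ for $k>0$.

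Let $k(\mathbf x)$ be $N\varepsilon$ minus the potential energy. Under $\mathbb P$, the direction is still uniform and $\mathcal K=k(\mathbf x)$. The positions have density $g_N(k(\mathbf x))/q_N$ relative to their canonical law, where $q_N=\mathbb E_{\mathbb G}\,g_N(k(\mathbf x))$. On $A$, Stirling's formula gives $g_N(k(\mathbf x))\ge cN^{-1/2}$. Thus $q_N\ge cN^{-1/2}$.

Take a point of $\mathcal B$ on the energy surface, and raise its kinetic energy by $s\in[0,N^{-9}]$ at fixed positions and direction. The point moves by at most $\sqrt{2s}<N^{-4}$, so it stays outside $\mathcal G$. Also, $g_N(k+s)\ge e^{-\beta s}g_N(k)$. Integrating over $s$ gives

$$
\mathbb G(\mathcal G^c)\ge cN^{-9}q_N\,\mathbb P(\mathcal B),
$$

which proves the lemma. ∎

### G. The largest Lyapunov exponent

We can now prove the Theorem. Part (b) follows from Proposition 2 and Lemma 5.

For the other parts, take $T=T_N$. Since $\mathbb P$ is invariant, the points $\Phi_{iT}\mathbf z$ with $0\le i\le N$ all avoid $\mathcal B$, except with probability at most $(N+1)e^{-cL^3}$. Adding the energy changes in Eq. (16) over successive windows proves part (c).

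For part (a), note that $|x_n|\le(4N\varepsilon)^{1/4}$ on the energy surface. The Hessian of $H$ there has norm at most $C\sqrt N$. Hence $\log\|D\Phi_t\|\le C\sqrt N\,t$ on the whole surface, while $\log\|D\Phi_T\|\le4L$ outside $\mathcal B$.

Let $\theta(\mathbf z)$ be the asymptotic frequency with which the sequence $\Phi_{iT}\mathbf z$ visits $\mathcal B$. By Birkhoff's theorem, $\theta$ exists almost everywhere and has mean $\mathbb P(\mathcal B)$. Submultiplicativity of the norm gives

$$
\lambda_1(\mathbf z)\le\frac{4L}{T_N}+C\sqrt N\,\theta(\mathbf z).
$$

By Markov's inequality, $\theta\le1/N$ outside a set of measure at most $Ne^{-cL^3}\le e^{-L^2}$. Outside that set,

$$
\lambda_1\le4N^{-1/3}L^{j_1+1}+CN^{-1/2}.
$$

The set where this fails is invariant, because $\lambda_1$ is invariant. Integrating the previous inequality bounds $\int\lambda_1\,d\mathbb P$ in the same way.

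Finally, Ruelle's inequality [18] bounds the Kolmogorov–Sinai entropy by the mean sum of the positive exponents, of which there are at most $N$. Taking $j$ large enough completes the proof. ∎

## IV. Conclusions

We have proved that chaos in the quartic mean-field model is suppressed in the thermodynamic limit at every specific energy, with $\lambda_1\le N^{-1/3}(\log N)^j$ on all but a superpolynomially small part of the energy surface. The exponent is the one predicted by stochastic approximations. In particular, the fitted law $N^{-0.31}$ of Ref. [11] cannot be the asymptotic behavior of the microcanonical exponent. The entropy production is subextensive, and the integrable Vlasov description holds for all particles simultaneously up to times of almost $N^{1/3}$. These conclusions hold even though the linearized Vlasov dynamics always has an undamped mode.

The results have three limits. First, we prove an upper bound only, and we do not show that $\lambda_1>0$. Second, $j$ and $N_0$ are not optimized, so the bound is asymptotic and gives no numerical constraint at the simulated sizes. Third, the waterbag initial conditions of Ref. [11] form a null set, which the Theorem does not cover directly. If the energy surface is a single ergodic component, as suggested there, then $\lambda_1$ is constant almost everywhere and our bound applies to that constant.
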